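\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Nonlinear parabolic equations beyond measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that parabolic equations of $p$-Laplace type, $p\ge2$, are solvable for data rougher than measures. A model case is
\[
\partial_tu-\dv\big(a(x,t)|\nabla u|^{p-2}\nabla u\big)=\Lambda ,
\]
where $a$ is measurable and lies between two positive constants. There is $\alpha>0$ such that existence and gradient estimates hold for every distribution $\Lambda$ in the dual of the H\"older space $C^\alpha$. The operator need only be monotone and of standard growth. For linear equations this statement is dual to the De Giorgi--Nash theorem. In the nonlinear case we replace the adjoint equation by a parabolic H\"older truncation and a self-improvement argument. The admissible data include infinite arrays of dipoles, elements of Hardy spaces with exponent below one, and Cauchy white noise.
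\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{aligned}
\partial_tu-\dv A(z,\nabla u)&=\Lambda&&\text{in }\R^{n+1},\\
u&=0&&\text{for }t<0 .
\end{aligned}
\end{equation}
Here $z=(x,t)$, $n\ge2$, the unknown $u$ is scalar, and $A$ is monotone with growth of order $p-1$, $p\ge2$. The datum $\Lambda$ is a distribution supported in $\{t\ge0\}$. An initial value $u_0$ corresponds to $\Lambda=u_0\otimes\delta_{t=0}$. We ask how rough $\Lambda$ may be.

Bul\'{\i}\v{c}ek, Burczak and Schwarzacher \cite{BBS} treated $\Lambda=\dv F$ with $F\in L^r$ for every $r>1$, also for systems, when $p=2$ and $A$ is asymptotically linear. This range is not available for general $A$. The estimates fail for $r$ near $1$ both for linear equations with measurable coefficients \cite{Ser} and for the $p$-Laplacian \cite{CT,Sch}. For general $A$, two classes of data outside the dual of the energy space are known to be admissible: divergences of fields in $L^r$ with $r$ close to $p'=p/(p-1)$, and finite measures.

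For linear equations one can go further. Duality \cite{Sta} turns the $L^\infty$ bound for the adjoint equation into solvability for measures. It turns the De Giorgi--Nash estimate into solvability in the dual of $C^\alpha$. The first statement was extended to nonlinear equations by Boccardo and Gallou\"et \cite{BG}. Here we extend the second:
\begin{center}
\emph{Problem \eqref{eq:main} is solvable for every $\Lambda$ in the dual of $C^\alpha$, for some $\alpha>0$.}
\end{center}
Estimates for measure data see only the size of the datum. Ours also see its cancellations, and they remain finite when its total variation is infinite.

\subsection{Context and related results}
The theory near the duality exponent goes back to Iwaniec and Sbordone \cite{IS} and Lewis \cite{Lew}, and to Kinnunen and Lewis \cite{KL} in the parabolic case. Existence in that regime is studied in \cite{BS,ABK}. For parabolic measure data see \cite{BG,BDGO}, and for potential estimates see \cite{KiM,KM}. For linear elliptic equations with rough coefficients, solvability in Besov scales beyond these two regimes is studied in \cite{BM}. I know of no corresponding result for operators of $p$-growth with measurable coefficients when $p\ne2$.

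The theory for measures rests on testing with bounded functions of $u$. These are not H\"older continuous, so they cannot be paired with our data. Linearisation does not help, since it produces the weight $|\nabla u|^{p-2}$, for which no H\"older estimate is available. We proceed in three steps.

First, assuming a decay estimate for data below some threshold $\delta$, we modify bounded functions of $u$ on a family of intrinsic cylinders so that they become H\"older continuous. This is a relative of the Lipschitz truncation of \cite{AF,Lew,KL,DSSV,BBS}, and the choice of cylinders is in the spirit of \cite{KiM,KM}. The error is bounded independently of $\delta$, but it is not small.

Second, we show that the error disappears in the limit $\alpha,\delta\to0$. The reason is that the positive and the negative phase of a solution cannot coexist for long without exchanging mass. This step is a parabolic relative of the elliptic ``no excess mass'' theorem of De Filippis, Kuusi and Mingione \cite[Proposition 7.1]{DKM}; see also the rescaling argument of Hara \cite{Hara}. It uses logarithmic estimates in the manner of Moser \cite{Mos} over exponentially long times, as in the expansion of positivity of \cite{DGV,Kuu}.

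Third, we conclude that decay below a small threshold $\delta$ implies decay below $2\delta$. The theory for measures supplies a starting threshold that depends on the datum, and repeated doubling gives a universal one.

\emph{Outline.} The assumptions and results are stated below. Section \ref{S2} fixes the notation and recalls known estimates. Section \ref{S3} constructs the truncation, and Section \ref{S4} proves the decay estimate. The main theorems are proved in Section \ref{S5}.

\subsection{Assumptions}
\begin{assumption}\label{ass}
Let $p\ge2$. The map $A:\R^{n+1}\times\R^n\to\R^n$ is Carath\'eodory, and there are $0<c_0\le c_1$ such that for a.e.\ $z$ and all $\xi,\xi'$
\[
A(z,\xi)\cdot\xi\ge c_0|\xi|^p,\qquad |A(z,\xi)|\le c_1|\xi|^{p-1},\qquad (A(z,\xi)-A(z,\xi'))\cdot(\xi-\xi')\ge0 .
\]
\end{assumption}
No continuity in $z$, strict monotonicity, homogeneity or asymptotic structure is required. For $\alpha\in(0,1)$ let $\|\psi\|_{C^\alpha}=\sup|\psi|+[\psi]_\alpha$, where the seminorm refers to the Euclidean distance of $\R^{n+1}$. Put
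\[
\|\Lambda\|_{-\alpha}=\sup\{\langle\Lambda,\psi\rangle:\ \psi\in C_c^\infty(\R^{n+1}),\ \|\psi\|_{C^\alpha}\le1\},
\]
and let $X^\alpha$ be the space of distributions for which this is finite. Throughout we fix an exponent in the Boccardo--Gallou\"et range
\[
p-1<q<p-\frac n{n+1}.
\]
The numbers $n,p,q,c_0,c_1$ are called the \emph{structural constants}. We write $U=B_1\times(-1,1)$, and $aU$ for its Euclidean dilates.

\subsection{Weak and very weak solutions}
For $f\in C_c^\infty(\{t>0\})$, monotone operator theory gives a unique solution of \eqref{eq:main} with datum $f$ such that $u\in C(\R;L^2(\R^n))$ and $\nabla u\in L^p(\R^{n+1})$. We call it the \emph{weak solution}. A \emph{very weak solution} is a function $u\in L^1_\loc(\R^{n+1})$ with $\nabla u\in L^{p-1}_\loc$ that vanishes for $t<0$ and satisfies the equation in distributions.

\subsection{Results}
\begin{theorem}\label{th:ex}
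Let $A$ satisfy Assumption \ref{ass}. There is $\alpha\in(0,1)$, depending only on the structural constants, with the following property. For every $\Lambda\in X^\alpha$ supported in $\{t\ge0\}$, problem \eqref{eq:main} has a very weak solution $u$. If $\|\Lambda\|_{-\alpha}\le M$, then for all $z\in\R^{n+1}$
\begin{equation}\label{eq:est}
\int_{z+U}|\nabla u|^{p-1}\le C\big(M+M^{2(p-1)}\big),\qquad \int_{z+U}|\nabla u|^q\le C(M).
\end{equation}
Here $C$ is structural, and $C(M)$ depends in addition on $M$. Outside $\supp\Lambda$, the function $u$ is locally H\"older continuous and $\nabla u\in L^p_\loc$.
\end{theorem}

This follows from an a priori estimate and a stability result.

\begin{theorem}\label{th:stab}
With $A$ and $\alpha$ as above, let $f_j\in C_c^\infty(\{t>0\})$ satisfy $\|f_j\|_{-\alpha}\le M$. Then the weak solutions $u_j$ satisfy \eqref{eq:est}. If $f_j\to\Lambda$ in distributions, then along a subsequence $u_j\to u$ in $L^1_\loc$ and $\nabla u_j\rightharpoonup\nabla u$ in $L^q_\loc$, where $u$ is a very weak solution of \eqref{eq:main}.
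\end{theorem}

Let $\|\Lambda\|_{-1}$ be defined like $\|\Lambda\|_{-\alpha}$, with the Lipschitz norm in place of the H\"older norm. For a measure, mollifying the test function at scale $\|\Lambda\|_{-1}/|\Lambda|(\R^{n+1})$ gives the following quantitative form of cancellation.

\begin{corollary}
If $\Lambda$ is a finite signed measure, then \eqref{eq:est} holds with
\[
M=C\,\|\Lambda\|_{-1}^{\alpha}\,|\Lambda|(\R^{n+1})^{1-\alpha}.
\]
\end{corollary}

\begin{rem}
The following distributions belong to $X^\alpha$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Sums $\sum_i(\delta_{z_i}-\delta_{z_i'})$ with $\sum_i|z_i-z_i'|^\alpha<\infty$. If the points are distinct, isolated and infinite in number, such a sum is not a finite measure plus $\dv F$ with $F\in L^1_\loc$. Indeed, test functions with short support in time show that $\dv F$ cannot contribute an atom. So these data lie outside the sum of the two known classes.
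\item $\dv F$ with $F\in L^1(\R;W^{s,1}(\R^n))$ and $s\ge1-\alpha$.
\item Elements of $B^{-\alpha}_{1,1}$ and of the local Hardy spaces $h^r$ with $r<1$ close to $1$, both as forcing terms and as initial values.
\item Almost surely, a smoothly cut off symmetric stable white noise of index $\varkappa\ge1$ with $(n+1)(1-1/\varkappa)<\alpha$; see \cite{AzF}. This includes Cauchy noise.
\end{enumerate}
\end{rem}

\begin{rem}
The exponent $\alpha$ cannot be independent of $c_1/c_0$. For linear $A$, estimate \eqref{eq:est} implies by duality a $C^\alpha$ bound for the adjoint equation. By the examples in \cite{Ser}, the best such exponent tends to zero as $c_1/c_0\to\infty$. The upper bound on $q$ is already forced by the Dirac mass.
\end{rem}

\begin{rem}
Unlike \cite{BBS}, we treat neither systems nor lateral boundary conditions, and we do not prove uniqueness. The exponent $\alpha$ comes from a compactness argument and is not explicit.
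\end{rem}

\section{Definitions and auxiliary results}\label{S2}

\subsection{Flows, controls and scaling}
A \emph{flow} is a triple $(u,\sigma,f)$ such that $u,\nabla u\in L^p_\loc$, $u$ is continuous in time with values in $L^2_\loc$, $f$ is bounded, and
\begin{equation}\label{eq:flow}
\partial_tu-\dv\sigma=f,\qquad \sigma\cdot\nabla u\ge c_0|\nabla u|^p,\qquad|\sigma|\le c_1|\nabla u|^{p-1}.
\end{equation}
Flows are defined on $\R^{n+1}$ unless another domain is named. Let $\Sc$ be the set of $S\in C^2(\R)$ for which $S''$ has compact support, and put
\[
\pi_S=\partial_tS(u)-\dv\big(S'(u)\sigma\big).
\]
For a flow, the standard chain rule gives
\begin{equation}\label{eq:chain}
\pi_S=S'(u)f-S''(u)\,\sigma\cdot\nabla u .
\end{equation}
A \emph{control} of $f$ is a finite measure $\mu\ge0$ such that
\begin{equation}\label{eq:control}
\Big|\int f\psi\Big|\le\|\psi\|_{C^\alpha}\,\mu(\supp\psi)\qquad\text{for all compactly supported }\psi\in C^\alpha .
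\end{equation}
It is \emph{dominating} if $\mu\ge\varsigma|f|\,dz$ for some $\varsigma>0$, however small.

\begin{lemma}\label{lem:control}
Every $f\in C_c^\infty$ has a dominating control of mass at most $4\|f\|_{-\alpha}$.
\end{lemma}
\begin{proof}
The map $\psi\mapsto\big(\psi,(\psi(z)-\psi(z'))/|z-z'|^\alpha\big)$ embeds $(C_c^\infty,\|\cdot\|_{C^\alpha})$ isometrically into $C_0(\R^{n+1})\times C_0(\{z\ne z'\})$ with the sum norm. By the Hahn--Banach and Riesz theorems, $f$ is represented by a pair of measures, each of mass at most $\|f\|_{-\alpha}$. Add the variation of the first, the two marginals of the variation of the second, and $\varsigma|f|\,dz$ with $\varsigma$ small. This gives \eqref{eq:control} for smooth $\psi$, and mollification gives the general case.
\end{proof}

The cylinder with centre $z=(x,t)$, radius $r$ and \emph{height} $k>0$ is
\[
Q=Q_r^k(z)=B_r(x)\times(t-\tau,t+\tau),\qquad\tau=k^{2-p}r^p .
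\]
The height is regarded as part of the cylinder, also when $p=2$. We give $U$ the height $1$. With $\ell(Q)=\min\{1,r,\tau\}$ we set
\[
E(Q)=\frac1{kr^{n+1}}\int_Q|\nabla u|^{p-1},\qquad N(Q)=\frac{\mu(Q)}{\ell(Q)^\alpha\,kr^n}.
\]
To \emph{normalise} $Q$ means to map it affinely onto $U$, to replace $u,\sigma,f$ by $u/k$, $(r/k)^{p-1}\sigma$, $\tau f/k$, and to replace $\mu$ by its image divided by $\ell(Q)^\alpha kr^n$. The result is again a flow with a control, and its values of $E$ and $N$ on $U$ are $E(Q)$ and $N(Q)$.

A cylinder $Q'$ of radius $r'$ and height $k'$ in the new variables corresponds to a cylinder $Q''$ of radius $rr'$ and height $kk'$ in the old ones. Since $\ell(Q'')\ge\ell(Q)\ell(Q')$,
\begin{equation}\label{eq:inherit}
E(Q'')=E(Q'),\qquad N(Q'')\le N(Q').
\end{equation}

\begin{lemma}\label{lem:poinc}
If $(u)_Q$ denotes the mean value, then
\[
\frac1{|Q|}\int_Q|u-(u)_Q|\le Ck\big(E(Q)^{1/(p-1)}+E(Q)+N(Q)\big).
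\]
\end{lemma}
\begin{proof}
We may assume $Q=U$. Let $m(t)=\int u\chi\,dx$, where $\chi\in C_c^\infty(B_1)$ is a probability density. The spatial Poincar\'e inequality bounds $u-m$ by $\nabla u$. Testing the equation with $\chi(x)\Psi(t)$, $\Psi\in C_c^\infty(-1,1)$, gives $|\int m\Psi'|\le C(E+N)\|\Psi'\|_\infty$. So $m$ is within $C(E+N)$ of a constant in $L^1$.
\end{proof}

\subsection{The decay property}
In this subsection we also use flows with constants $c_0/2$ and $c_1'$, where $c_1'=c_1'(p,c_0,c_1)\ge c_1(c_1/c_0)^{p-1}$ is sufficiently large. Let $h$ be such a flow on $\frac12U$ with $f=0$ and $\int_{\frac12U}|\nabla h|^{p-1}\le2^p$. In the preceding proof $m$ then has bounded oscillation, so $h$ minus a constant is bounded in $L^{p-1}$. We apply local boundedness and H\"older continuity of weak solutions; see \cite[Theorems V.4.1 and III.1.1]{DiB}, and \cite{Mos} for $p=2$. They give structural $\kappa\in(0,1)$ and $C$ with
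\begin{equation}\label{eq:holder}
|h(z)-h(z')|\le C|z-z'|^\kappa\qquad\text{on }\tfrac14U .
\end{equation}

Fix $\gamma\in(0,\kappa/2]$, subject to one more smallness condition imposed in Lemma \ref{lem:grad}. For $Q=Q_r^k(z)$ and small $\theta$ put
\[
Q^+=Q_{\theta r}^{\theta^\gamma k}(z).
\]
After normalising $U^+$, the oscillation of $h$ on $2U$ is at most $C\theta^{\kappa-\gamma}$. By Caccioppoli's inequality we can fix a structural $\theta$ such that $U^+\subset\frac14U$ and every such $h$ satisfies
\begin{equation}\label{eq:homdecay}
E_h(U^+)\le2^{-p}(c_0/c_1)^{p-1}.
\end{equation}

A flow with a control has property $D(\delta)$ if for every cylinder $Q$
\[
E(Q)\le1\ \text{ and }\ N(Q)\le\delta\quad\Longrightarrow\quad E(Q^+)\le1 .
\]
By \eqref{eq:inherit}, normalisation preserves $D(\delta)$. The next lemma is all that we need from the theory of measure data.

\begin{lemma}\label{lem:start}
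A flow with a dominating control has property $D(\delta)$ for some $\delta>0$, which depends on $\varsigma$.
\end{lemma}
\begin{proof}
After normalising $Q$ we have $\|f\|_{L^1(U)}\le\delta/\varsigma$. Put $\sigma'=\sigma-\frac{c_0}2|\nabla u|^{p-2}\nabla u$ and $\mathbf e=\sigma'/(\sigma'\cdot\nabla u)^{1/p'}$, with $\mathbf e=0$ where $\nabla u=0$. Then $\mathbf e$ is bounded. The field
\[
\mathbf A(z,\xi)=\tfrac{c_0}2|\xi|^{p-2}\xi+|\mathbf e\cdot\xi|^{p-2}(\mathbf e\cdot\xi)\,\mathbf e
\]
satisfies $\mathbf A(z,\nabla u)=\sigma$ and $(\mathbf A(z,\xi)-\mathbf A(z,\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^p$.

Let $h$ solve $\partial_th=\dv\mathbf A(z,\nabla h)$ in $U$ with $h=u$ on the parabolic boundary. The comparison estimate for integrable data \cite{BDGO,KM} states that
\[
\|\nabla(u-h)\|_{L^{p-1}(U)}\le C\|f\|_{L^1(U)}^{(n+2)/(n(p-1)+p)} .
\]
If $\delta/\varsigma$ is small, then \eqref{eq:homdecay} applies to $h$, and $E(U^+)\le1$ follows.
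\end{proof}

\section{Parabolic H\"older truncation}\label{S3}

In this section $(u,\sigma,f)$ is a flow with a control $\mu$, and for some $\delta\le1\le K$
\begin{equation}\label{eq:H}
D(\delta)\text{ holds},\qquad E(U)\le K,\qquad\mu(U)\le K\delta .
\end{equation}
We write $\nu=\mu/\delta$, $g=|\nabla u|^{p-1}$ and $\bar u=(u)_U$, and we set
\[
\beta=p-\gamma(p-2)\in[2,p],\qquad\eps=\frac1{4n+4},\qquad s_\alpha=\frac{\alpha\beta}\gamma .
\]
The exponent $\alpha$ is assumed to lie below a structural bound. In particular $\alpha(p-2)\le\frac12$ and $s_\alpha\le\eps/2$. Constants may depend on $K$, \emph{but not on $\alpha$, $\delta$ or $\lambda$}.

For $\lambda\ge1$ abbreviate $Q_r(z)=Q_r^{\lambda r^\gamma}(z)$. Its half-length in time is $\tau(r)=\lambda^{2-p}r^\beta$. These cylinders are the balls of the metric
\[
d(z,z')=\max\{|x-x'|,(\lambda^{p-2}|t-t'|)^{1/\beta}\},
\]
and $Q_r(z)^+=Q_{\theta r}(z)$.

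\begin{theorem}\label{th:trunc}
Assume \eqref{eq:H} and let $\lambda\ge\lambda_0(K)$. There are at most countably many disjoint cylinders $Q_i=Q_{r_i}(z_i)$, with $z_i\in\frac12U$ and $r_1\ge r_2\ge\dots$, and functions $\rho_i\ge0$ with $\rho_0+\sum_{i\ge1}\rho_i=1$, which have the properties below. We write
\[
Q_i^*=Q_{10r_i}(z_i),\quad k_i=\lambda r_i^\gamma,\quad\tau_i=\tau(r_i),\quad m_i=k_ir_i^n,\quad u_i=(u)_{Q_{40r_i}(z_i)} .
\]
\begin{enumerate}[label={\rm(T\arabic*)},leftmargin=*]
\item\label{T1} We have $m_i=\tau_i^{-\alpha}\nu(Q_i)$ and $r_i\le r_\lambda:=(K\lambda^{\alpha(p-2)-1})^{1/(n+\gamma+\alpha\beta)}$. For $r_i\le r\le\frac12$ we have $N(Q_r(z_i))\le\delta$, and $E(Q_r(z_i))$ is bounded by a structural constant.
\item\label{T2} For $i\ge1$, $\rho_i\in C_c^\infty(Q_i^*)$ and $r_i|\nabla\rho_i|+\tau_i|\partial_t\rho_i|\le C$. The function $\rho_i$ depends only, and smoothly, on the centres and radii of $Q_1,\dots,Q_i$.
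\item\label{T3} Let $S\in\Sc$, $\varphi\in C_c^\infty(\frac12U)$ and $\psi=\rho_0S'(u)+\sum_{i\ge1}\rho_iS'(u_i)$. Then
\begin{equation}\label{eq:id}
\langle\pi_S,\varphi\rangle+\int\rho_0S''(u)\,\sigma\cdot\nabla u\,\varphi=\int f\psi\varphi+\sum_{i\ge1}R_i,
\end{equation}
where $R_i=\langle\pi_S,\rho_i\varphi\rangle-S'(u_i)\int f\rho_i\varphi$.
\item\label{T4} Let $a=\|S'\|_\infty$, $b=\|S''\|_\infty$ and $\Gamma=a^{1-s_\alpha}b^{s_\alpha}\lambda^{s_\alpha+\alpha(p-2)}$. For $0\le s\le\eps$,
\begin{gather}
|R_i|\le Ca^{1-s}(bk_i)^sm_i\Big(\sup_{Q_i^*}|\varphi|+r_i\|\varphi\|_{C^1}\Big),\label{eq:Ri}\\
\sum_i|R_i|\le C\Gamma\|\varphi\|_{C^1},\qquad\Big|\int f\psi\varphi\Big|\le C\delta(a+\Gamma)\|\varphi\|_{C^1}.\label{eq:sum}
\end{gather}
\end{enumerate}
\end{theorem}

We first construct the cylinders and prove a tail estimate.

\subsection{Stopping cylinders}
For $z\in\frac12U$ we have $Q_{1/2}(z)\subset U$, so $E(Q_{1/2}(z))\le1$ if $\lambda_0$ is large. For $r\le\frac12$ we have $\ell(Q_r(z))=\tau(r)$. Define
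\[
r(z)=\sup\{r\le\tfrac12:\ \nu(Q_r(z))>\lambda r^{n+\gamma}\tau(r)^\alpha\},\qquad\sup\emptyset=0 .
\]
Then $r(z)\le r_\lambda$, and $r_\lambda<10^{-2}$ if $\lambda_0$ is large. If $r(z)>0$, the two sides of the defining inequality are equal at $r=r(z)$. Iterating $D(\delta)$ from the radius $\frac12$ gives, with a structural $C$,
\begin{equation}\label{eq:good}
N(Q_r(z))\le\delta,\qquad E(Q_r(z))\le C\qquad\text{for }r(z)\le r\le\tfrac12,\ r>0 .
\end{equation}
By Lemma \ref{lem:poinc}, the mean oscillation of $u$ on these cylinders is at most $C\lambda r^\gamma$. Write $u_{z,r}=(u)_{Q_r(z)}$. If $r(z)=0$, then $u_{z,0}=\lim_{r\to0}u_{z,r}$ exists, and we take it as the value $u(z)$. We claim that
\begin{equation}\label{eq:means}
|u_{z,r}-\bar u|\le C\lambda,\qquad|u_{z,r}-u_{z',r'}|\le C\lambda\max\{r,r',d(z,z')\}^\gamma
\end{equation}
whenever $z,z'\in\frac12U$, $r(z)\le r\le\frac12$ and $r(z')\le r'\le\frac12$.

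By telescoping, it suffices to prove the first inequality for $r=\frac12$. Let $Q_{1/2}(z)=B\times I$, let $\chi\in C_c^\infty(B)$ be a standard probability density, and let $I'=(-\frac34,\frac34)\supset I$. Test the equation with $\chi\Psi$, where $\Psi$ has compact support and $\Psi'=\one_I/|I|-\one_{I'}/|I'|$. Since $\|\Psi\|_{C^\alpha}\le C\lambda^{\alpha(p-2)}\le C\lambda$, the means of $\int u\chi\,dx$ over $I$ and over $I'$ differ by at most $C\lambda$. By Lemma \ref{lem:poinc} they lie within $C\lambda$ of $u_{z,1/2}$ and of $\bar u$, respectively.

For the second inequality let $R$ denote the maximum. If $R\ge\frac14$, use the first inequality. Otherwise telescope, using $Q_R(z')\subset Q_{2R}(z)$.

By Vitali's lemma there are disjoint cylinders $Q_i=Q_{r_i}(z_i)$ with $r_i=r(z_i)>0$ such that
\[
\{z\in\tfrac12U:\ r(z)>0\}\subset V_\lambda:=\bigcup_iQ_{5r_i}(z_i).
\]
They can be ordered by decreasing radius, and they satisfy \ref{T1}. Let $\zeta_i\in C_c^\infty(Q_i^*)$ be rescalings of a fixed cut-off function, with $0\le\zeta_i\le1$ and $\zeta_i=1$ on $Q_{5r_i}(z_i)$. Put
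\[
\rho_i=\zeta_i\prod_{j<i}(1-\zeta_j),\qquad\rho_0=\prod_j(1-\zeta_j).
\]
By disjointness, each point lies in a bounded number of the $Q_j^*$ with $r_j$ in a given dyadic interval. Summing over $r_j\ge r_i$ gives \ref{T2}. Note that $\rho_0(z)>0$ implies $r(z)=0$ for $z\in\frac12U$.

\subsection{Tails}
\begin{lemma}\label{lem:tail}
Under \eqref{eq:H},
\[
\int_{\frac12U}(g+|u-\bar u|)(1+|u-\bar u|)^\eps\le C .
\]
Moreover, for fixed $K$ the functions $u-\bar u$ form a precompact subset of $L^1(\frac12U)$.
\end{lemma}
\begin{proof}
We have $\lambda r_i^n\tau_i=m_i\tau_ir_i^{-\gamma}\le m_ir_i$. Hence \eqref{eq:good}, \eqref{eq:means} and \ref{T1} give, for small $\alpha$,
\[
\int_{V_\lambda}(g+|u-\bar u|+\lambda)\le C\sum_im_ir_i\le C\lambda^{\alpha(p-2)}r_\lambda^{1-\alpha\beta}\le C\lambda^{-2\eps}.
\]
On $\frac12U\setminus V_\lambda$ we have $|u-\bar u|\le C\lambda$. Summing over dyadic $\lambda$ proves the estimate.

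By \eqref{eq:means}, the restriction of $u-\bar u$ to $\frac12U\setminus V_\lambda$ extends to a function bounded by $C\lambda$ whose modulus of continuity depends only on $\lambda$ and $K$. This extension is within $C\lambda^{-2\eps}$ of $u-\bar u$ in $L^1$. Precompactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

By \ref{T1}, normalising $Q_{40r_i}(z_i)$ gives a flow that satisfies \eqref{eq:H} with a structural $K$. It maps $Q_i^*$ into $\frac14U$. Therefore
\begin{equation}\label{eq:tailQ}
\int_{Q_i^*}\Big(\frac g{r_i}+\frac{|u-u_i|}{\tau_i}\Big)\Big(1+\frac{|u-u_i|}{k_i}\Big)^\eps\le Cm_i .
\end{equation}

\subsection{Proof of Theorem \ref{th:trunc}}
It remains to prove \ref{T3} and \ref{T4}. By \eqref{eq:chain}, $\pi_S\in L^1_\loc$. Split $\varphi=\sum_{i\ge0}\rho_i\varphi$ and use \eqref{eq:chain} in the term $i=0$. This gives \eqref{eq:id}.

Let $S_i$ be $S$ minus its tangent line at $u_i$. By the equation,
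\begin{equation}\label{eq:Ri2}
R_i=\int-S_i(u)\,\partial_t(\rho_i\varphi)+S_i'(u)\,\sigma\cdot\nabla(\rho_i\varphi).
\end{equation}
Both $|S_i'(u)|$ and $|S_i(u)|/|u-u_i|$ are at most $2a^{1-s}(b|u-u_i|)^s$. So \eqref{eq:Ri} follows from \eqref{eq:tailQ}. The first bound in \eqref{eq:sum} follows because
\begin{equation}\label{eq:ks}
k_i^{s_\alpha}m_i=\lambda^{s_\alpha+\alpha(p-2)}\nu(Q_i).
\end{equation}

Next we show that
\begin{equation}\label{eq:psi}
|\psi(z)-\psi(z')|\le Cb\lambda\,d^\gamma,\qquad d=d(z,z'),\quad z,z'\in\tfrac12U .
\end{equation}
Both $\psi(z)$ and $\psi(z')$ are convex combinations of the following values. There are the values $S'(u_i)$ for which $Q_i^*$ contains $z$ or $z'$, and to these we assign the radius $r_i$. There are also $S'(u(z))$ if $\rho_0(z)>0$ and $S'(u(z'))$ if $\rho_0(z')>0$, and to these we assign the radius $0$.

Choose among them a value $c$ of radius at most $d$. If there is none, choose one of smallest radius. By \eqref{eq:means}, a value of radius $r$ differs from $c$ by at most $Cb\lambda\max\{r,d\}^\gamma$. Hence, summing only over the indices just described,
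\begin{align*}
|\psi(z)-\psi(z')|&\le Cb\lambda d^\gamma+\sum_{r_i>d}|\rho_i(z)-\rho_i(z')|\,|S'(u_i)-c|\\
&\le Cb\lambda\Big(d^\gamma+\sum_{r_i>d}\frac d{r_i}\,r_i^\gamma\Big).
\end{align*}
Each dyadic range of radii contributes a bounded number of terms. This proves \eqref{eq:psi}.

Finally, $|\psi|\le a$ and $d^\beta\le C\lambda^{p-2}|z-z'|$. Interpolating with \eqref{eq:psi} gives $[\psi]_\alpha\le C\Gamma$ on $\frac12U$. The second bound in \eqref{eq:sum} now follows from \eqref{eq:control}. \qed

\begin{rem}\label{rem:diff}
The cylinders and the functions $\rho_i$ depend only on $\nu$ and $\lambda$. Suppose that two flows satisfy \eqref{eq:H} with the same $\mu$ and $\delta$. Then Theorem \ref{th:trunc} also holds for their difference. Indeed, \eqref{eq:chain} and \eqref{eq:means} hold for the difference, and Lemma \ref{lem:tail} holds with $g=|\nabla u^1|^{p-1}+|\nabla u^2|^{p-1}$ by the same proof. Coercivity has not been used in this section so far.
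\end{rem}

\subsection{Higher integrability}
\begin{lemma}\label{lem:grad}
If $\gamma$ and then $\alpha$ are small enough, then \eqref{eq:H} implies $\int_{aU}|\nabla u|^q\le C(a)$ for every $a<\frac12$.
\end{lemma}
\begin{proof}
Choose $S$ with $S(\bar u)=S'(\bar u)=0$, $0\le S''\le1$ and $|S'|\le C\lambda$, such that $S''=1$ on the range of $u$ on $\frac12U\setminus V_\lambda$. Let $W=\bigcup_iQ_i^*$. From \eqref{eq:id}, \eqref{eq:sum} and \ref{T1},
\[
\int_{aU\setminus W}|\nabla u|^p\le C\lambda^{1+\alpha(p-2)},\qquad|W|\le C\sum_i\frac{\nu(Q_i)\tau_i^{1-\alpha}}{k_i}\le C\lambda^{-\varpi},
\]
where
\[
\varpi=1+(p-2)(1-\alpha)+\big(1-\alpha(p-2)\big)\frac{\beta(1-\alpha)-\gamma}{n+\gamma+\alpha\beta}.
\]
So $|\{|\nabla u|>y\}\cap aU|\le C\lambda^{1+\alpha(p-2)}y^{-p}+C\lambda^{-\varpi}$. For large $y$, optimising in $\lambda$ gives the bound $Cy^{-p\varpi/(1+\alpha(p-2)+\varpi)}$. As $\alpha,\gamma\to0$ we have $\varpi\to p-1+p/n$, and the exponent tends to $p-\frac n{n+1}>q$.
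\end{proof}

\section{Decay estimate}\label{S4}

\begin{theorem}\label{th:decay}
There are structural $\alpha_0,\delta_0\in(0,1)$ such that for $\alpha\le\alpha_0$ every flow with a dominating control has property $D(\delta_0)$.
\end{theorem}

By Lemma \ref{lem:start} and repeated doubling, it suffices to find $\alpha_0,\delta_0$ such that every flow with a control satisfies
\begin{equation}\label{eq:double}
D(\delta)\ \Longrightarrow\ D(2\delta)\qquad\text{for all }\alpha\le\alpha_0,\ \delta\le\delta_0 .
\end{equation}
We prove this by contradiction, after one preparatory lemma.

\subsection{Two phases cannot coexist}
For $a\in(0,1)$ and $y\ge0$ let
\[
\Phi_a(y)=\int_y^\infty(w-y)(w+a)^{-p}(1-w)^+\,dw .
\]
This function is $C^2$, convex and nonincreasing, and it vanishes for $y\ge1$. It satisfies $|\Phi_a'|^p\le(\Phi_a'')^{p-1}$. As $a\to0$ we have $\Phi_a(0)\to\infty$, and $\Phi_a(0)=O(\log(1/a))$ if $p=2$. For $l=1,2$ fix $\xi_l\in C_c^\infty(B_{l+1})$ with $\one_{B_l}\le\xi_l\le1$.

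\begin{lemma}\label{lem:two}
Given $\vartheta\in(0,1)$ and $K_0\ge1$, there are $T>1$ and $\omega_0>0$ with the following property. Let $v$ be a function on $B_3\times(-1,T)$ with $v,\nabla v\in L^1$. Suppose that $y=v^+$ and $y=v^-$ both satisfy
\begin{equation}\label{eq:two}
\Big[\int\Phi(y)\xi^p\,dx\Big]_{t'}^{t''}+\frac1{K_0}\int_{t'}^{t''}\!\!\!\int\Phi''(y)|\nabla y|^p\xi^p\le K_0b^{p-2}(t''-t')+\omega_0|\Phi'(0)|
\end{equation}
for $\xi=\xi_1,\xi_2$, for every $\Phi=\Phi_a(\cdot/b)$ with $a,b\in(0,1)$, and for all $t'<t''$ outside a null set. Then one of the sets $\{v>\vartheta\}\cap U$ and $\{v<-\vartheta\}\cap U$ has measure less than $\vartheta$.
\end{lemma}
\begin{proof}
Suppose that both sets have measure at least $\vartheta$. We shall use finitely many functions $\Phi$, determined by $\vartheta$ and $K_0$. We take $\omega_0$ so small that $\omega_0|\Phi'(0)|\le1$ for all of them.

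\emph{Both phases persist.} Let $y=v^\pm$ and $b\le\vartheta$. There is an admissible $t'\in(-1,1)$ with $|\{y(t')>\vartheta\}\cap B_1|\ge\vartheta/4$. Fix $a_1$ with $\vartheta\Phi_{a_1}(0)\ge8(5K_0+1)$, and use \eqref{eq:two} with $\xi_1$ and $\Phi_{a_1}(\cdot/b)$. For a.e.\ $t\in(1,T)$ with $b^{p-2}(t+1)\le5$ we get
\[
\int\big(\Phi_{a_1}(0)-\Phi_{a_1}(y(t)/b)\big)\xi_1^p\,dx\ge\frac\vartheta8\,\Phi_{a_1}(0).
\]
By continuity of $\Phi_{a_1}$ at $0$, there is $c_2=c_2(\vartheta,K_0)\le\frac12$ such that for these $t$
\begin{equation}\label{eq:persist}
|\{y(t)>c_2b\}\cap B_2|\ge\vartheta/16 .
\end{equation}

\emph{Logarithmic estimate.} If $p>2$, let $J$ be a large integer and $b_l=\vartheta2^{-l/(p-2)}$. If $p=2$, let $J=1$ and $b_0=b_1=\vartheta$. Put $T=2^{J+1}$ and $t_l=2^lt_0$, where $t_0\in(1,2)$ is chosen so that all $t_l$ are admissible. For $0\le l<J$ we have $b_l^{p-2}(t_{l+1}-t_l)=\vartheta^{p-2}t_0$, and \eqref{eq:persist} holds on $(t_l,t_{l+1})$ with $b=b_l$.

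Let $a<c_2$. At these times the function $w=\log(\min\{v^+/b_l,c_2\}+a)$ equals $\log a$ on one subset of $B_2$ and exceeds $\log c_2$ on another, both of measure at least $\vartheta/16$. Let $\Phi=\Phi_a(\cdot/b_l)$. Poincar\'e's inequality gives
\[
\int_{B_2}\Phi''(v^+)|\nabla v^+|^p\,dx\ge\frac{b_l^{p-2}}2\int_{B_2}|\nabla w|^p\,dx\ge c(\vartheta)\,b_l^{p-2}\log^p(c_2/a).
\]
Put $X_l=\int\Phi_a(v^+(t_l)/b_l)\xi_2^p\,dx\ge0$. Since $\Phi_a$ is nonincreasing and $b_{l+1}\le b_l$, inequality \eqref{eq:two} yields $X_{l+1}\le X_l+C-c\log^p(c_2/a)$. Summing over $l$, we obtain
\[
c\log^p(c_2/a)\le C+C\Phi_a(0)/J ,
\]
with constants independent of $a$ and $J$. If $p=2$, this fails for small $a$. If $p>2$, it fails when we choose first $a$ small and then $J$ large.
\end{proof}

\subsection{The limit problem}
Suppose that \eqref{eq:double} fails for every choice of $\alpha_0,\delta_0$. After normalising, we find $\alpha_j,\delta_j\to0$ and flows $(u_j,\sigma_j,f_j)$ with controls $\mu_j$ and property $D(\delta_j)$, such that
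\begin{equation}\label{eq:contra}
(u_j)_U=0,\qquad E_j(U)\le1,\qquad\mu_j(U)\le2\delta_j,\qquad E_j(U^+)>1 .
\end{equation}
Thus \eqref{eq:H} holds with $K=2$. By Lemmas \ref{lem:tail} and \ref{lem:grad}, along a subsequence $u_j\to u$ in $L^1(\frac12U)$, $\mu_j/\delta_j\rightharpoonup\nu$ as measures in $U$, and
\[
\nabla u_j\rightharpoonup\nabla u,\qquad\sigma_j\rightharpoonup\sigma,\qquad|\nabla u_j|^{p-1}\rightharpoonup g\qquad\text{in }L^{q/(p-1)}_\loc(\tfrac12U).
\]
For the rest of this section $u,\sigma,g,\nu,\pi_S$ refer to the limit, and $G=g^{p'}$. We have
\[
\partial_tu=\dv\sigma,\qquad|\nabla u|^{p-1}\le g,\qquad|\sigma|\le c_1g .
\]
In particular, $\pi_S$ is unchanged when an affine function is added to $S$.

Fix $\lambda\ge\lambda_0$ and $\eta\in(0,1)$, and apply Theorem \ref{th:trunc} to each $u_j$. The cylinders of height greater than $\eta$ come first in the ordering, and their number is bounded in $j$. Along a subsequence they converge to a finite disjoint family $\mathcal F(\lambda,\eta)$, and their functions $\rho_i$ converge in $C^1$. We keep the notation $Q_i,Q_i^*,r_i,k_i,m_i,\rho_i$ for the limits, and write $\bar u_i=(u)_{Q_{40r_i}(z_i)}$.

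For the remaining cylinders we use \eqref{eq:Ri} with $s=\eps$ together with \eqref{eq:ks}. Their contribution to \eqref{eq:id} is at most $C(S,\varphi)\eta^{\eps/2}$ in the limit, because $\lambda^{s_{\alpha_j}+\alpha_j(p-2)}\to1$. The terms containing $f_j$ tend to zero because $\delta_j\to0$.

Let $S\in\Sc$ be convex and $\varphi\ge0$. For bounded measurable $w\ge0$ we have
\[
\sigma_j\cdot\nabla u_j\ge c_0\big(p'w^{p'-1}|\nabla u_j|^{p-1}-(p'-1)w^{p'}\big).
\]
Also, $\rho_0=1$ outside a set whose measure tends to zero as $\lambda\to\infty$, uniformly in $j$. We insert this in \eqref{eq:id}, pass to the limit, and let $w$ increase to $g$. For any sequences $\lambda_l\to\infty$ and $\eta_l\to0$ this gives
\begin{equation}\label{eq:lim}
\langle\pi_S,\varphi\rangle+c_0\int S''(u)G\varphi\le\limsup_{l\to\infty}\sum_{i\in\mathcal F(\lambda_l,\eta_l)}|\langle\pi_S,\rho_i\varphi\rangle| .
\end{equation}

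Only cylinders with $Q_i^*\cap\supp\varphi\ne\emptyset$ matter, and we discard the others. For large $\lambda$ the remaining ones lie well inside $\frac12U$. They have the following properties.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} We have $\sum_im_i\le2$, and $\sum_im_i\varphi(z_i)\le\int\varphi\,d\nu+o(1)$ as $\lambda\to\infty$. For $r_i\le R\le\frac14$,
\[
\nu(Q_R(z_i))+\sum_{Q_{i'}\subset Q_R(z_i)}m_{i'}\le C(R/r_i)^{n+\gamma}m_i .
\]
\item\label{F2} Normalise $Q_i^*$, whose height is $k=10^\gamma k_i$. Write $v=u/k$ and $v_i=\bar u_i/k$, and let $\tilde g,\tilde G$ be the rescaled $g,G$. Then
\[
\int_{2U}(\tilde g+|v-v_i|)+\int_U(\tilde g+|v-v_i|)|v-v_i|^\eps+\int_U\tilde g^{\,q/(p-1)}\le C .
\]
\end{enumerate}
Property \ref{F1} follows from \ref{T1} and disjointness, since $\tau_i^{-\alpha_j}\to1$. Property \ref{F2} follows by lower semicontinuity from \ref{T1} and Lemmas \ref{lem:poinc}, \ref{lem:tail} and \ref{lem:grad}, applied on $Q_{40r_i}(z_i)$.

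From \eqref{eq:lim}, \ref{F1} and \eqref{eq:Ri} with $s=0$ we get
\begin{equation}\label{eq:crude}
\pi_S+c_0S''(u)G\le C\|S'\|_\infty\,\nu\qquad\text{for convex }S\in\Sc .
\end{equation}
Consequently $G\one_{\{|u|\le H\}}\in L^1_\loc$ for every $H$. Moreover $\pi_S$ is a Radon measure for convex $S$, and by linearity for all $S\in\Sc$.

Fix a convex $S_0\in\Sc$ with $S_0''\ge1$ on $[-1,1]$, and put $e_0=\nu+|\pi_{S_0}|$. Then $G\one_{\{|u|\le1\}}\le Ce_0$. If $S\in\Sc$ and $S''\ge0$ outside $[-1,1]$, we may apply \eqref{eq:crude} to $S+\|(S'')^-\|_\infty S_0$. This gives
\begin{equation}\label{eq:crude2}
\pi_S+c_0S''(u)^+G\le C\big(\|S'\|_\infty+\|(S'')^-\|_\infty\big)e_0 .
\end{equation}

\subsection{Removal of the defect}
\begin{lemma}\label{lem:defect}
For every convex $S\in\Sc$ we have $\pi_S+c_0S''(u)G\le0$ in $\frac12U$.
\end{lemma}
\begin{proof}
Fix $S$ and $\varphi\ge0$; constants may depend on them. Put $I_i=|\langle\pi_S,\rho_i\varphi\rangle|/m_i$. By \eqref{eq:Ri}, $I_i\le C$. We show that the right-hand side of \eqref{eq:lim} vanishes for suitable sequences.

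\emph{Step 1: cylinders of bounded height.} We claim that for fixed $\eta$ and $L$
\begin{equation}\label{eq:mid}
\sum_{\eta\le k_i\le L}m_iI_i\to0\qquad\text{as }\lambda\to\infty .
\end{equation}
In this step constants also depend on $\eta$ and $L$. Let $H$ be large, with $\supp S''\subset[-H,H]$.

If $|\bar u_i|>2H$, then $S(u)$ agrees with the tangent line at $\bar u_i$ wherever $|u-\bar u_i|\le H$. So \eqref{eq:Ri2} and \ref{F2} give $I_i\le CH^{-\eps}$.

If $|\bar u_i|\le2H$, we subtract the constant $S((u)_{Q_i^*})$ from $S$. The proof of Lemma \ref{lem:poinc} applies to $\partial_tu=\dv\sigma$ and gives $I_i\le C(\int_U\tilde g)^{1/(p-1)}$. We split this integral at $|u|=3H$ and use \ref{F2}.

In both cases,
\[
I_i\le CH^{-\eps/(p-1)}+C\Big(\frac1{m_i}\int_{Q_i^*\cap\{|u|\le3H\}}G\Big)^{1/p}.
\]
The cylinders in \eqref{eq:mid} have comparable radii, so the $Q_i^*$ have bounded overlap. Their total measure tends to zero as $\lambda\to\infty$. Now use H\"older's inequality and $\sum m_i\le2$, let $\lambda\to\infty$, and then let $H\to\infty$. This proves \eqref{eq:mid}.

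Put $\eta_l=1/l$. Choose $\lambda_l\to\infty$ so that the sum in \eqref{eq:mid}, with $\eta=\eta_l$ and $L=2^l$, is at most $1/l$. We also require that all $Q_{2lr_i}(z_i)$ have diameter at most $1/l$ and lie in a fixed compact subset of $\frac12U$. It remains to treat
\[
\mathcal G_l=\{i\in\mathcal F(\lambda_l,\eta_l):\ k_i>2^l\}.
\]

\emph{Step 2: the high cylinders accumulate on a polar set.} Let
\[
W_l=\bigcup_{i\in\mathcal G_l}Q_{lr_i}(z_i),\qquad P=\bigcap_{l_0}\bigcup_{l\ge l_0}W_l .
\]
Since $\sum_{i\in\mathcal G_l}(lr_i)^n\le2l^n2^{-l}$, the set $P$ is Lebesgue null. We claim that $|\pi_\Sigma|(P)=0$ whenever $\Sigma\in\Sc$ and $\Sigma'$ has compact support.

A compact subset $P'$ of $P$ is covered by finitely many cylinders $Q_{lr_i}(z_i)$ with $l\ge l_0$ and $i\in\mathcal G_l$, each meeting $P'$. Let $\zeta$ be the maximum of standard cut-off functions that equal $1$ on these cylinders and are supported in their doubles. The heights exceed $1$, so
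\[
\int|\partial_t\zeta|+|\nabla\zeta|^p\le C\sum_{l\ge l_0}l^n2^{-l}.
\]
As $l_0\to\infty$ this tends to zero, and $\zeta\to\one_{P'}$ pointwise. Since $\Sigma(u)$ is bounded and $\Sigma'(u)\sigma\in L^{p'}_\loc$, we get $\pi_\Sigma(P')=0$. This proves the claim.

Let $e$ be the restriction of $e_0$ to the complement of $P$. For such $\Sigma$ with $\Sigma''\ge0$ outside $[-1,1]$, inequality \eqref{eq:crude2} holds with $e$ in place of $e_0$. Also $G\one_{\{|u|\le1\}}\le Ce$, and $e(P)=0$ gives
\begin{equation}\label{eq:eW}
e(W_l)\to0 .
\end{equation}

\emph{Step 3: cylinders with one phase.} Let $\omega>0$, and use the notation of \ref{F2}. We claim that there is $\vartheta>0$ such that $I_i\le\omega$ whenever $k$ is large and one of the sets $\{\pm v>\vartheta\}\cap U$ has measure less than $\vartheta$.

By symmetry we consider $\{v>\vartheta\}$. Subtract an affine function from $S$ so that it vanishes on $(-\infty,-H]$, where $\supp S''\subset[-H,H]$. If $k\ge H/\vartheta$, then
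\[
I_i\le C\int_U(v+\vartheta)^++\tilde g\one_{\{v>-\vartheta\}} .
\]
For small $\vartheta$ we have $v\le1$ on half of $U$. So \ref{F2} gives $v_i\le C$ and a bound for $v^+$ in $L^{1+\eps}(U)$. Together with the bound on $\tilde g$, this shows that the part of the integral over $\{v>\vartheta\}$ is at most $C\vartheta^c$ for some $c>0$.

Inequality \eqref{eq:crude} is invariant under normalisation if $\nu$ is divided by $k(10r_i)^n$. By \ref{F1}, the resulting measure is bounded on $2U$. Apply the inequality to a convex function that vanishes at $v_i$, has second derivative $1$ on $[-\vartheta,\vartheta]$, and has slope at most $2\vartheta$ in modulus. This gives $\int_{U\cap\{|v|\le\vartheta\}}\tilde G\le C\vartheta$. So the part over $\{|v|\le\vartheta\}$ is at most $C\vartheta^{1/p'}$, and the claim follows.

\emph{Step 4: most high cylinders have one phase.} Let $T$ and $\omega_0$ be given by Lemma \ref{lem:two} for this $\vartheta$ and a large structural $K_0$. Choose $T'$ such that the preimage of $B_3\times(-1,T)$ under the normalisation lies in $Q_{T'r_i}(z_i)$. Let $l\ge T'$. Call $i\in\mathcal G_l$ \emph{regular} if
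\[
e(Q_{T'r_i}(z_i))\le\omega_1m_i ,
\]
where $\omega_1\in(0,1)$ will be small. We verify \eqref{eq:two} for regular $i$ and large $l$.

Given $\Phi=\Phi_a(\cdot/b)$, put $\Sigma(w)=k\Phi(w/k)$ for $w\ge0$. Extend $\Sigma$ to a $C^2$ function that is constant for $w\le-1$ and satisfies $\|\Sigma'\|_\infty+\|(\Sigma'')^-\|_\infty\le C|\Phi'(0)|$. By Step 2 we may use \eqref{eq:crude2} for $\Sigma$ with the measure $e$. We normalise and test with $\xi^p\one_{(t',t'')}$. The terms are estimated as follows.
\begin{itemize}[leftmargin=*]
\item The right-hand side is at most $C\omega_1|\Phi'(0)|$.
\item The function $\Sigma(kv)/k$ differs from $\Phi(v^+)$ by at most $C|\Phi'(0)|/k$.
\item Since $G\one_{\{|u|\le1\}}\le Ce$, the integral of $\tilde G$ over $\{|v|\le1/k\}$ is at most $C/k$. So the flux term on $\{v\le0\}$ is at most $C(T)|\Phi'(0)|k^{-1/p'}$.
\item On $\{v>0\}$ we have $|\Phi'|^p\le b^{p-2}(\Phi'')^{p-1}$. By Young's inequality, the flux term there is bounded pointwise by $\frac{c_0}2\Phi''(v)\tilde G\xi^p+Cb^{p-2}$ with a structural $C$.
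\end{itemize}
Since $\tilde G\ge|\nabla v|^p$, we obtain \eqref{eq:two} for $v^+$ once $\omega_1$ is small and $l$ is large. The function $\Sigma(-\,\cdot)$ gives the same for $v^-$. By Lemma \ref{lem:two} and Step 3, $I_i\le\omega$ for every regular $i$.

Among the cylinders $Q_{T'r_i}(z_i)$ with $i\in\mathcal G_l$ not regular, select a disjoint subfamily such that each of them lies in the triple of a selected one. By \ref{F1}, for large $l$,
\[
\sum_{i\text{ not regular}}m_i\le C(T')\sum_{i\text{ selected}}m_i\le\frac{C(T')}{\omega_1}\,e(W_l).
\]
This tends to zero by \eqref{eq:eW}. So the right-hand side of \eqref{eq:lim} is at most $2\omega$, and $\omega$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{th:decay}}
We first show that the limit has locally finite energy. Suppose that for some $b\in(0,1]$
\begin{equation}\label{eq:boot}
(g+|u|)(1+|u|)^b\in L^1_\loc(\tfrac12U).
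\end{equation}
This holds for $b=\eps$ by Lemma \ref{lem:tail}. Apply Lemma \ref{lem:defect} with $S(0)=S'(0)=0$ and with $S''(w)$ increasing to $(1+|w|)^{b-1}$. We find that, locally,
\[
(1+|u|)^{b-1}G\in L^1,\qquad|u|^{1+b}\in L^\infty_tL^1_x .
\]
The Gagliardo--Nirenberg inequality, applied to $(1+|u|)^{(p-1+b)/p}$, gives $u\in L^{p-1+b+p/n}_\loc$. By Young's inequality,
\[
g(1+|u|)^{b+1/n}\le(1+|u|)^{b-1}G+(1+|u|)^{p-1+b+p/n}.
\]
So \eqref{eq:boot} holds with $\min\{1,b+1/n\}$ in place of $b$. After finitely many steps we reach $b=1$, which gives $G\in L^1_\loc$ and $u\in L^p_\loc$.

Now $\nabla u\in L^p_\loc$ and $\sigma\in L^{p'}_\loc$, so the chain rule \eqref{eq:chain} holds with $f=0$. Comparing it with Lemma \ref{lem:defect}, we get
\[
c_0|\nabla u|^p\le c_0g^{p'}\le\sigma\cdot\nabla u\le c_1g|\nabla u| .
\]
Hence $g\le(c_1/c_0)^{p-1}|\nabla u|^{p-1}$, and $(u,\sigma,0)$ is a flow on $\frac12U$ with constants $c_0$ and $c_1'$. Since $\int_{\frac12U}g\le1$, estimate \eqref{eq:homdecay} applies and gives
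\[
\lim_{j\to\infty}E_j(U^+)=\theta^{-n-1-\gamma}\int_{U^+}g\le2^{-p}.
\]
This contradicts \eqref{eq:contra}. So \eqref{eq:double} holds, and the theorem follows. \qed

\section{Proof of Theorems \ref{th:ex} and \ref{th:stab}}\label{S5}

Fix $\alpha\le\alpha_0$ small enough for Section \ref{S3}. We begin with Theorem \ref{th:stab}.

\subsection{Uniform estimates}
Each $(u_j,A(\cdot,\nabla u_j),f_j)$ is a flow. By Lemma \ref{lem:control} it has a dominating control $\mu_j$ of mass at most $4M$. By Theorem \ref{th:decay} it has property $D(\delta_0)$.

We may assume $M>0$. Let $\lambda=C_*\max\{M,M^2\}$, and consider $Q_R=Q_R^{\lambda R^\gamma}(z)$ for $R\ge1$. Since $\alpha(p-2)\le\frac12$, a large structural $C_*$ gives
\[
N(Q_R)\le4M\lambda^{-1}\max\{1,\lambda\}^{1/2}\le\delta_0 .
\]
Since $\nabla u_j\in L^p(\R^{n+1})$, H\"older's inequality gives $E(Q_R)\le C(j,\lambda)R^{(n+\beta)/p-n-1}$, which tends to zero as $R\to\infty$. Iterating $D(\delta_0)$ from $R=\theta^{-l}$, with $l$ large, down to $R=1$ yields
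\[
\int_{Q_1^\lambda(z)}|\nabla u_j|^{p-1}\le\lambda\qquad\text{for all }z\in\R^{n+1}.
\]
A translate of $U$ is covered by $C(1+\lambda^{p-2})$ such cylinders. This proves the first bound in \eqref{eq:est}. Hence \eqref{eq:H} holds on every translate of $U$ with $\delta=\delta_0$ and $K=K(M)$. Lemma \ref{lem:grad} and a covering give the second bound.

\subsection{Weak limits}
Since $u_j=0$ for $t<0$, Lemma \ref{lem:poinc} on a chain of overlapping unit cylinders bounds $u_j$ in $L^1_\loc$. By Lemma \ref{lem:tail}, a subsequence converges in $L^1_\loc$ to some $u$ that vanishes for $t<0$.

We may also assume that $\nabla u_j\rightharpoonup\nabla u$ in $L^q_\loc$ and that $\nabla u_j$ generates a Young measure $(Y_z)$. Since $q>p-1$, the fields $A(\cdot,\nabla u_j)$ converge weakly in $L^1_\loc$ to $\overline A(z)=\int A(z,\xi)\,dY_z(\xi)$. Thus $\partial_tu-\dv\overline A=\Lambda$.

\subsection{Identification of the nonlinear limit}
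We test with a small truncation of $u_i-u_j$, as in \cite{BoM,BDGO}, and conclude with Young measures, as in \cite{Hun}. Put
\[
\mathcal D_{ij}=\big(A(\cdot,\nabla u_i)-A(\cdot,\nabla u_j)\big)\cdot\nabla(u_i-u_j)\ge0 .
\]
The measure $\mu_i+\mu_j$ is a dominating control for both flows. So Remark \ref{rem:diff} applies on $U$, with constants independent of $i$ and $j$.

For $a\in(0,1)$ choose $S\in\Sc$ with $S(0)=0$, $\one_{[-a/2,a/2]}\le S''\le1$ and $|S'|\le a$. Let $\varphi\ge0$ equal $1$ on $\frac14U$. Then \eqref{eq:id} and \eqref{eq:sum} give
\[
\int_{\frac14U\cap\{|u_i-u_j|\le a/2\}}\rho_0\,\mathcal D_{ij}\le C(\lambda)\,a^{1-s_\alpha}.
\]
Hence, for $\omega>0$,
\[
|\{\mathcal D_{ij}>\omega\}\cap\tfrac14U|\le|\{|u_i-u_j|>a/2\}\cap U|+\frac{C(\lambda)}\omega a^{1-s_\alpha}+C\lambda^{-\varpi}.
\]
Let $i,j\to\infty$, then $a\to0$, and then $\lambda\to\infty$. The same argument applies on every translate of $U$. So $\mathcal D_{ij}\to0$ locally in measure.

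Now let $j\to\infty$ and then $i\to\infty$ in the local integrals of $\min\{\mathcal D_{ij},1\}$. For a.e.\ $z$ we obtain
\[
(A(z,\xi)-A(z,\xi'))\cdot(\xi-\xi')=0\qquad\text{for }Y_z\otimes Y_z\text{-a.e. }(\xi,\xi').
\]
Fixing a typical $\xi'$ shows that $A(z,\xi)\cdot\xi$ is $Y_z$-integrable. Integrating in both variables then gives $\int A(z,\xi)\cdot\xi\,dY_z=\overline A\cdot\nabla u$. Therefore, for every $\xi_0\in\R^n$,
\[
(\overline A-A(z,\xi_0))\cdot(\nabla u-\xi_0)=\int(A(z,\xi)-A(z,\xi_0))\cdot(\xi-\xi_0)\,dY_z(\xi)\ge0 .
\]
Since $A(z,\cdot)$ is continuous, Minty's argument gives $\overline A=A(z,\nabla u)$. This proves Theorem \ref{th:stab}. \qed

\subsection{Approximation of the datum}
Let $\Lambda\in X^\alpha$ be supported in $\{t\ge0\}$. Let $\chi\in C_c^\infty(\R^{n+1})$ equal $1$ near the origin, and let $\varrho_j$ be mollifiers supported in $\{t>0\}$. The functions $f_j=(\chi(\cdot/j)\Lambda)*\varrho_j$ belong to $C_c^\infty(\{t>0\})$, converge to $\Lambda$, and satisfy $\|f_j\|_{-\alpha}\le C\|\Lambda\|_{-\alpha}$. Theorem \ref{th:stab} gives a very weak solution, and \eqref{eq:est} follows by lower semicontinuity.

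Near a point outside $\supp\Lambda$ we have $f_j=0$ for large $j$. There the local estimates leading to \eqref{eq:holder}, together with Caccioppoli's inequality, bound $u_j$ in a H\"older space and $\nabla u_j$ in $L^p$. These bounds pass to the limit. This proves Theorem \ref{th:ex}. \qed

\end{document}
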